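\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title{Torsion in $p$-adic \'etale cohomology via nearby cycles}
\author{Claude}
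\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a prime $p$ and an algebraically closed extension $C$ of $\Q_p$, complete for a rank one valuation. Write $\cO$ for its valuation ring, $k$ for its residue field, and $W:=W(k)$.

This note gives a short proof of the following theorem of B.~Bhatt, M.~Morrow and P.~Scholze. Its last assertion is the main result of their announcement \cite[Thm.~1.1]{BMS15}; the inequality is part of \cite[Thm.~14.5]{BMS18}.

\begin{theorem}\label{main}
For every proper smooth formal $\cO$-scheme $\fX$, with generic fibre $\fX_C$ and special fibre $\fX_k$, and for every $i\ge0$, one has
\[
\dim_{\F_p}H^i_\et(\fX_C,\Z_p)[p]\ \le\ \dim_k H^i_\crys(\fX_k/W)[p].
\]
In particular, if $H^i_\crys(\fX_k/W)$ is torsion-free, then so is $H^i_\et(\fX_C,\Z_p)$.
\end{theorem}

Cases in which $p$ is large compared with the dimension, or with the degree and the ramification, go back to G.~Faltings \cite{Faltings} and X.~Caruso \cite{Caruso}. The first complete proof is in \cite{BMS18}. Parts of it were simplified in \cite{Bhatt} and \cite{BLM}, and prismatic cohomology \cite{BS} gives the most economical proof previously known to us. All these arguments construct a new cohomology theory over $\mathbb A_{\inf}$, or over $\mathbb A_{\inf}/p$, and then prove comparison theorems identifying its specialisations.

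We show that no interpolating theory is needed. The sheaves of mod $p$ nearby cycles were computed by S.~Bloch and K.~Kato \cite{BK} in 1986, with applications mainly to ordinary reduction. Our observation is that cup product with a uniformiser turns these sheaves into a complex which, up to acyclic pieces, is built from copies of the de Rham complex of the special fibre. Checking this takes one application of the Steinberg relation, and the rest is a dimension count. We use no period rings, almost mathematics, $\delta$-rings or de Rham--Witt complexes. Besides the local theorem of Bloch--Kato, we quote three general facts, listed in \S\ref{strategy}: two concern only the generic fibre, and the third is the equality of rational Betti numbers. Their proofs need perfectoid spaces only if $\fX$ is not algebraic. The method does not produce the further structures of \cite{BMS18}, such as Breuil--Kisin--Fargues modules.

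Several ideas are borrowed. Multiplication by the symbol of a parameter is the differential in Bloch's complex of curves on $K$-theory \cite{Bloch}, an equicharacteristic relative of our complex. D\'ecalage is due to P.~Deligne \cite[\S1.3]{Deligne}, and is used to turn a Bockstein operator into a de Rham differential in \cite[\S8]{BO78} and \cite[\S3]{BMS15}. Deforming the trivial local system along a class in $H^1$ is familiar from Morse--Novikov theory \cite{Farber}. Our notion of size is a substitute for the dimension of the unit groups in J.-P.~Serre's geometric class field theory \cite{Serre61}. The spreading out in \S\ref{spreading} is due to B.~Conrad and O.~Gabber, cf.\ \cite[Prop.~13.15]{BMS18}.

\section{Strategy of the proof}\label{strategy}

Fix a homomorphism $W\to\cO$ inducing the identity of $k$. (Lift a transcendence basis of $k/\F_p$, with compatible $p$-power roots, to $\cO$. Hensel's lemma then gives a section $k\to\cO/p$, which lifts uniquely to $W$.) The letter $K$ will denote a finite extension of $W[\frac1p]$ inside $C$. Its residue field is the algebraically closed field $k$.

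We use the following facts, and also that the geometric stalks of a higher direct image along a proper map are the cohomology groups of the fibres \cite[Prop.~2.6.1]{Huber}.
\begin{itemize}
\item[(F1)] Let $Z$ be a proper smooth rigid space over a complete algebraically closed extension of $\Q_p$. Then $H^j_\et(Z,\Z/p^n)$ is finite and vanishes for $j>2\dim Z$ \cite[Thm.~1.1]{Scholze}. It is unchanged by passing to a larger such field \cite[Thm.~1.6]{BH}, \cite[Thm.~1.4]{Heuer}.
\item[(F2)] If $f$ is a proper smooth morphism of rigid spaces over $C$, then $R^jf_*\Z/p^n$ is finite locally constant (\cite[Thm.~10.5.1]{SW} for $n=1$, and then by d\'evissage).
\item[(F3)] If $\fX$ is a proper smooth formal $\cO_K$-scheme, then $H^j_\et(\fX_C,\Z_p)$ and $H^j_\crys(\fX_k/W)$ both have rank $\dim_KH^j_\dR(\fX_K/K)$, by \cite[Cor.~1.8]{Scholze} and \cite[\S2]{BO83} respectively.
\end{itemize}

The heart of the matter is the following Morse-type inequality, proved in \S\ref{core}.

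\begin{theorem}\label{morse}
Let $\fX$ be a proper smooth formal $\cO_K$-scheme. Put $h^j_\et:=\dim_{\F_p}H^j_\et(\fX_C,\F_p)$ and $h^j_\dR:=\dim_kH^j_\dR(\fX_k/k)$. Then for all $n\ge0$,
\[
\sum_{j=0}^n(-1)^{n-j}h^j_\et\ \le\ \sum_{j=0}^n(-1)^{n-j}h^j_\dR.
\]
\end{theorem}

Let $e$ be the absolute ramification index of $K$. The complex $M^\bullet$ of nearby cycles mentioned in the introduction has two properties, which we state loosely for now.
\begin{itemize}
\item[(M1)] It has a finite filtration in which $e$ graded pieces are the shifted de Rham complex $\Omega^\bullet[-1]$ of the special fibre, and the others are acyclic.
\item[(M2)] For arbitrarily large $N$ there is a unipotent Galois module $L$ of rank $N$ whose derived nearby cycles are built from $N$ copies of $M^\bullet$, up to an error bounded independently of $N$.
\end{itemize}
On the other hand, the group $H^{j+1}$ of the generic fibre with coefficients in $L$ has size $Ne\,h^j_\et$, because $K^\times/K^{\times p}$ has size $e$. The inequality results on dividing by $Ne$ and letting $N\to\infty$.

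The passage from $\cO$ to $\cO_K$ is provided by the next statement, proved in \S\ref{spreading}.

\begin{proposition}\label{spread}
Let $\fX$ be a proper smooth formal $\cO$-scheme. Then for some $K$ there is a proper smooth formal $\cO_K$-scheme $\fX_0$ with special fibre $\fX_k$ such that $H^j_\et(\fX_{0,C},\Z_p)\cong H^j_\et(\fX_C,\Z_p)$ for all $j$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{spread} we may assume that $\fX$ is defined over some $\cO_K$. In either of the two integral cohomology theories, let $b^j$ be the rank of the finitely generated module $H^j$, and let $\tau^j:=\dim H^j[p]$. We have $\tau^0=0$, and the universal coefficient sequences give $h^j=b^j+\tau^j+\tau^{j+1}$. Hence for $i\ge1$,
\[
\sum_{j=0}^{i-1}(-1)^{i-1-j}h^j=\tau^i+\sum_{j=0}^{i-1}(-1)^{i-1-j}b^j .
\]
By (F3) the $b^j$ are the same in both theories. So Theorem \ref{morse} for $n=i-1$ says that $\tau^i_\et\le\tau^i_\crys$.
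\end{proof}

\begin{remark}
This deduction follows \cite[Rem.~2.1]{BMS15}. The alternating sums remove the hypothesis on $H^{i+1}_\crys$ made there.
\end{remark}

\begin{remark}
Suppose that $\fX$ is the completion of a proper smooth $\cO$-scheme. This scheme descends to a finitely generated $W$-subalgebra $B\subseteq\cO$. By flatness, $B\to k$ lifts to some $B\to\cO_K$. As $B[\frac1p]$ is a domain, smooth and proper base change gives Proposition \ref{spread} with $\fX_0$ algebraic. By GAGA \cite[Thm.~3.7.2]{Huber}, the facts on \'etale cohomology in (F1) and (F3) are then classical theorems on varieties in characteristic zero.
\end{remark}

\section{Proof of the Morse inequalities}\label{core}

Let $\fX$ be as in Theorem \ref{morse}, and put $Y:=\fX_k$. Enlarging $K$ changes neither $Y$ nor $\fX_C$. So by (F1) we may assume that $\Gal(\overline K/K)$ acts trivially on all the groups
\[
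V^j:=H^j_\et(\fX_C,\F_p).
\]
We may also assume that $K$ contains a primitive $p^{\mathrm{th}}$ root of unity, which we use to identify $\mu_p$ with $\F_p$. Fix a uniformiser $\pi$ of $K$. The integer $e':=ep/(p-1)$ is divisible by $p$, so exactly $e$ of the integers $0\le m<e'$ are prime to $p$.

\subsection{Measuring size via automorphisms of the residue field}\label{size}

The groups which we want to count are $\F_p$-vector spaces made of finitely many copies of $k$, up to finite groups. To make the number of copies well defined, we enlarge the residue field.

Let $k'$ be an algebraic closure of the rational function field $k(u)$, and let $G:=\Aut(k'/k)$, viewed as a discrete group. For any $y\in k'\setminus k$, the field $k'$ is an algebraic closure of the purely transcendental extension $k(y)$. So $G$ acts transitively on $k'\setminus k$, and the additive quotient $E:=k'/k$ is a \emph{simple} $\F_p[G]$-module.

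Define the \emph{size} $\ell(A)\in\mathbb N\cup\{\infty\}$ of an $\F_p[G]$-module $A$ to be the multiplicity of $E$ in $A$. That is, $\ell(A)$ is the supremum, over all finite chains of submodules, of the number of successive quotients isomorphic to $E$. As in the Jordan--H\"older theorem, $\ell$ is additive in short exact sequences. It vanishes on finite modules and on modules with trivial action. In particular,
\begin{equation}\label{dim}
\ell(H\otimes_kk')=\dim_kH
\end{equation}
for any finite-dimensional $k$-vector space $H$.

Put $K':=K\otimes_WW(k')$. This is a complete discretely valued field with uniformiser $\pi$, ramification index $e$ and residue field $k'$. Both $K$ and $K'$ have cohomological dimension $\le1$, as their residue fields are algebraically closed \cite[II.3.3]{SerreCG}. Let $\fX'$ be the base change of $\fX$ to $\cO_{K'}$, with generic fibre $X'$ over $K'$ and special fibre $Y'$ over $k'$, and let
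\[
\nu\colon X'_\et\longrightarrow\fX'_\et=Y'_\et
\]
be the usual morphism of sites. The group $G$ acts on all these objects and fixes $K$.

From now on, sheaves on $X'$, $Y'$ and $\Spa K'$ are $G$-equivariant \'etale sheaves, and maps between them are equivariant. Forgetting the action preserves injectives, since it has the exact left adjoint $\mathcal F\mapsto\bigoplus_gg^*\mathcal F$. Thus higher direct images and cohomology groups are the usual ones, endowed with an action of $G$.

A complex $P$ of sheaves of $\F_p$-modules on $Y'$, placed in degrees $\ge0$, has \emph{finite size} if $\ell(H^j(Y',P))<\infty$ for all $j$. We then put
\[
\chi_n(P):=\sum_{j=0}^n(-1)^{n-j}\,\ell(H^j(Y',P)).
\]

\begin{lemma}\label{subadd}
If $P$ has a finite filtration whose graded pieces $Q_1,\dots,Q_s$ have finite size, then $P$ has finite size and $\chi_n(P)\le\sum_a\chi_n(Q_a)$.
\end{lemma}

\begin{proof}
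It suffices to treat an exact sequence $0\to Q_1\to P\to Q_2\to0$. The long exact sequence shows that $P$ has finite size, and that $\chi_n(Q_1)+\chi_n(Q_2)-\chi_n(P)$ is the size of the image of $H^n(Y',Q_2)\to H^{n+1}(Y',Q_1)$.
\end{proof}

\subsection{Finding de Rham complexes in the nearby cycles}

Put $M^q:=R^q\nu_*\F_p$. A local section $y$ of $\cO_{\fX'}[\frac1p]^\times$ has a Kummer class $\{y\}\in M^1$, and $\{y_1,\dots,y_q\}\in M^q$ denotes the cup product of such classes. Set $U^0M^q:=M^q$. For $m\ge1$, let $U^mM^q$ be the subsheaf generated by the symbols $\{y_1,\dots,y_q\}$ with $y_1\in1+\pi^m\cO_{\fX'}$; for $q=0$ this is zero. Write $\gr^m:=U^m/U^{m+1}$.

Let $\Omega^q:=\Omega^q_{Y'/k'}$. Let $Z^q\subseteq\Omega^q$ be the subsheaf of closed forms, and $\Omega^q_{\log}$ the additive subsheaf generated by products of logarithmic differentials of units, so that $\Omega^0_{\log}=\F_p$. These sheaves are zero for $q<0$. Set
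\[
A^q_m:=\begin{cases}
\Omega^q_{\log}&\text{if }m=0,\\
\Omega^{q-1}&\text{if }p\nmid m,\\
\Omega^{q-1}/Z^{q-1}&\text{if }p\mid m\text{ and }m>0.
\end{cases}
\]
In the next statement $x\in\cO_{\fX'}$ and $y_j\in\cO_{\fX'}^\times$ are local sections, and a bar denotes reduction modulo $\pi$.

\begin{theorem}[Bloch--Kato {\cite[Thm.~1.4, Cor.~1.4.1]{BK}}]\label{BK}
One has $U^{e'}M^q=0$. For $0\le m<e'$ there are homomorphisms $\rho_m\colon A^q_m\to\gr^mM^q$ given by
\begin{align*}
\rho_0(\dlog\bar y_1\wedge\dots\wedge\dlog\bar y_q)&=\{y_1,\dots,y_q\},\\
\rho_m(\bar x\dlog\bar y_1\wedge\dots\wedge\dlog\bar y_{q-1})&=\{1+\pi^mx,y_1,\dots,y_{q-1}\}\qquad(m>0).
\end{align*}
\begin{enumerate}
\item[(i)] If $p\nmid m$, then $\rho_m$ is an isomorphism.
\item[(ii)] If $p\mid m$, including $m=0$, then $(a,b)\mapsto\rho_m(a)+\rho_m(b)\cup\{\pi\}$ is an isomorphism $A^q_m\oplus A^{q-1}_m\to\gr^mM^q$.
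\end{enumerate}
\end{theorem}

Bloch and Kato state this for the sheaves $i^*R^qj_*\mu_p^{\otimes q}$ attached to a smooth $\cO_{K'}$-scheme. Locally $\fX'$ is the completion of such a scheme, and the two kinds of nearby cycles agree by \cite[Thm.~3.5.13]{Huber}. Completion creates no new symbols, because $1+p^3\cO_{\fX'}$ consists of $p^{\mathrm{th}}$ powers. This gives the form above; see also \cite[Thm.~2.4]{CDN}.

The theorem shows that $M^q=0$ for $q>D:=\dim Y+1$. As $G$ fixes $K$, the filtration $U$ and the maps $\rho_m$ are equivariant. Now define
\[
\partial:=\{\pi\}\cup-\ \colon M^q\longrightarrow M^{q+1}.
\]
We have $\partial^2=0$, since $\{\pi,\pi\}$ comes from $H^2(K,\F_p)=0$. Clearly $\partial$ preserves $U$. So $M^\bullet=(M^0\to\dots\to M^D)$ is a filtered complex. The following is (M1), and is the key step.

\begin{proposition}\label{key}
Let $0\le m<e'$. The complex $\gr^mM^\bullet$ is acyclic if $p\mid m$, and is isomorphic to $\Omega^\bullet[-1]$ if $p\nmid m$.
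\end{proposition}

\begin{proof}
If $p\mid m$, then in the coordinates of Theorem \ref{BK}(ii) we have $\partial(a,b)=(0,\pm a)$. This complex is acyclic.

Suppose that $p\nmid m$. Recall the Steinberg relation $\{a,1-a\}=0$, valid when $a$ and $1-a$ are invertible on the generic fibre. It holds because $1-a$ is the norm of $1-T$ from the finite \'etale cover $T^p=a$, on which $\{a\}$ vanishes. Taking $a=-\pi^mx$ with $x\in\cO_{\fX'}^\times$, we get
\[
m\,\{\pi,1+\pi^mx\}=\{1+\pi^mx,-x\}.
\]
Hence, for $\omega=\bar x\dlog\bar y_1\wedge\dots\wedge\dlog\bar y_{q-1}$,
\[
m\,\partial\rho_m(\omega)=\{1+\pi^mx,-x,y_1,\dots,y_{q-1}\}=\rho_m(d\omega),
\]
because $\bar x\dlog(-\bar x)=d\bar x$. A local ring is additively generated by its units, so such forms $\omega$ additively generate the sheaf $\Omega^{q-1}$. Thus $\rho_m$ carries $m^{-1}d$ to $\partial$. Rescaling $\rho_m$ in each degree by an element of $\F_p^\times$ gives the isomorphism.
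\end{proof}

\begin{corollary}\label{upper}
Each sheaf $M^q$ has finite size, and
\[
\chi_{n+1}(M^\bullet)\le e\sum_{j=0}^n(-1)^{n-j}h^j_\dR .
\]
\end{corollary}

\begin{proof}
The sheaves $\Omega^q$ and $Z^q$ are coherent on the Frobenius twist of $Y'$, and arise by base change from the corresponding sheaves for the proper $k$-scheme $Y$. They have finite size by \eqref{dim}. Hence so does $\Omega^q/Z^q$. So does $\Omega^q_{\log}$, by the exact sequence of \'etale sheaves
\[
0\longrightarrow\Omega^q_{\log}\longrightarrow Z^q\xrightarrow{\,1-\mathrm{Car}\,}\Omega^q\longrightarrow0,
\]
where $\mathrm{Car}$ is the Cartier operator \cite[Ch.~0, \S2.4]{Illusie}. Theorem \ref{BK} now shows that $M^q$ has finite size.

Since $H^{j+1}(Y',\Omega^\bullet[-1])=H^j_\dR(Y/k)\otimes_kk'$ has size $h^j_\dR$, the inequality follows from Proposition \ref{key} and Lemma \ref{subadd}.
\end{proof}

\subsection{Counting on the generic fibre}

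A finite $\Gal(\overline K/K)$-module defines, by pullback, equivariant sheaves on $\Spa K'$ and on $X'$.

\begin{lemma}\label{etale}
Let $L$ be a continuous $\F_p[\Gal(\overline K/K)]$-module which is a successive extension of $N$ copies of $\F_p$. Then $H^0(X',L)$ has size $0$, and $H^{j+1}(X',L)$ has size $Ne\,h^j_\et$ for all $j\ge0$.
\end{lemma}

\begin{proof}
The unit filtration on $H^1(K',\F_p)=K'^\times/K'^{\times p}$ has as its non-zero graded pieces one copy of $\F_p$ and $e$ copies of $k'$. This is classical, and is the case $\fX=\Spf\cO_K$, $q=1$ of Theorem \ref{BK}. So $H^1(K',\F_p)$ has size $e$. On finite modules, $H^0(K',-)$ is finite and $H^2(K',-)$ vanishes. By d\'evissage, $H^1(K',L)$ therefore has size $Ne$.

Let $f\colon X'\to\Spa K'$ be the structure map. By (F1), the base change map identifies $R^jf_*\F_p$ with the pullback of the corresponding sheaf on $\Spa K$. Thus it is the constant sheaf $V^j$, with trivial action of $G$, and $R^jf_*L=V^j\otimes L$. The Leray spectral sequence shows that $H^0(X',L)$ is finite, and gives exact sequences of $G$-modules
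\[
0\to V^j\otimes H^1(K',L)\to H^{j+1}(X',L)\to V^{j+1}\otimes H^0(K',L)\to0 .
\]
The left term has size $Ne\,h^j_\et$ and the right term is finite.
\end{proof}

\subsection{The last step: d\'ecalage}

Let $N=p^r>D$. As $K$ has cohomological dimension $\le1$, the character $\{\pi\}\in H^1(K,\F_p)$ lifts to a character $\kappa\colon\Gal(\overline K/K)\to\Z/p^r$. Put
\[
L:=\F_p[t]/t^N,\qquad\text{with $\sigma\in\Gal(\overline K/K)$ acting as multiplication by }(1+t)^{\kappa(\sigma)}.
\]
The filtration $F^aL:=t^aL$ has $N$ graded pieces, each equal to $\F_p$. Since $\sigma(t^a)\equiv t^a+\kappa(\sigma)t^{a+1}$ modulo $t^{a+2}$, the extension formed by two consecutive pieces has class $\{\pi\}$.

By the horseshoe lemma, $L$ has a filtered resolution $I$ on $X'$ such that $\gr_F^aI$ is an injective resolution of $\gr^a_FL$ for $0\le a<N$, and is zero otherwise. Let $P:=\nu_*I$, with the induced filtration $F$. Then $H^j(Y',P)=H^j(X',L)$, and
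\[
\mathcal H^q(\gr_F^aP)=\begin{cases}M^q&\text{if }0\le a<N,\\0&\text{otherwise.}\end{cases}
\]
For $0\le a<N-1$, the connecting map $\mathcal H^q(\gr^a_FP)\to\mathcal H^{q+1}(\gr^{a+1}_FP)$ is cup product with the extension class. So it equals $\partial$, up to a sign which does not affect the isomorphism classes of the complexes below.

Deligne's d\'ecalage of $F$ is the increasing filtration of $P$ by the subcomplexes $P_b$, for $b\in\Z$, with terms
\[
P_b^q:=\{x\in F^{q-b}P^q:\ dx\in F^{q-b+1}P^{q+1}\}.
\]
Let $M^{[b,c]}$ be the complex obtained from $M^\bullet$ by keeping only the terms of degrees $b,\dots,c$. The following is the precise form of (M2).

\begin{lemma}[cf.\ {\cite[\S1.3]{Deligne}}]\label{dec}
There is a quasi-isomorphism $P_b/P_{b-1}\to M^{[b,\,b+N-1]}$.
\end{lemma}

\begin{proof}
The natural surjections $P^q_b\to\mathcal H^q(\gr_F^{q-b}P)$ carry $d$ to the connecting maps. They therefore define a surjection of complexes $P_b\to M^{[b,\,b+N-1]}$. Its kernel in degree $q$ is $J^q+dJ^{q-1}$, where $J^q:=F^{q-b+1}P^q$. This kernel contains $P^q_{b-1}=\{y\in J^q:dy\in J^{q+1}\}$, and we claim that the quotient is acyclic. Indeed, let $x=y+dz$ be a local section with $y\in J^q$, $z\in J^{q-1}$ and $dx\in P^{q+1}_{b-1}$. Then $dy=dx\in J^{q+1}$, so $y\in P^q_{b-1}$, and $x\equiv dz$ modulo $P_{b-1}$.
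\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}]
We have $P_{-N}=0$ and $\bigcup_bP_b=P$. By Lemma \ref{dec}, $P_b/P_{b-1}$ is acyclic for $b>D$, so $P_D\to P$ is a quasi-isomorphism. Up to quasi-isomorphism, the graded pieces of $P_D$ are:
\begin{itemize}
\item $N-D$ copies of $M^\bullet$, for $D-N<b\le0$;
\item the $2D$ complexes $M^{[0,c-1]}$ and $M^{[c,D]}$, for $1\le c\le D$.
\end{itemize}
All of them have finite size, by Corollary \ref{upper} and Lemma \ref{subadd}. The second list does not depend on $N$. So Lemmas \ref{etale} and \ref{subadd} give a constant $\gamma_n$, independent of $N$, such that
\[
Ne\sum_{j=0}^n(-1)^{n-j}h^j_\et=\chi_{n+1}(P)\le(N-D)\,\chi_{n+1}(M^\bullet)+\gamma_n .
\]
Divide by $N$, let $N\to\infty$, and apply Corollary \ref{upper}:
\[
e\sum_{j=0}^n(-1)^{n-j}h^j_\et\ \le\ \chi_{n+1}(M^\bullet)\ \le\ e\sum_{j=0}^n(-1)^{n-j}h^j_\dR .\qedhere
\]
\end{proof}

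\section{Spreading out}\label{spreading}

It remains to prove Proposition \ref{spread}. We put $\fX$ into a family of lifts of $Y:=\fX_k$, and then move to a point of the base which is algebraic over $W[\frac1p]$.

Call a $W$-algebra \emph{small} if it is Artinian local with residue field $k$. As $Y$ is proper, it has a versal formal deformation $\fY$ over a complete noetherian local $W$-algebra $\Lambda$ with residue field $k$ \cite{Schlessinger,Rim}. Versality means the following. Let $A'\to A$ be a surjection of small algebras, and let $Z$ be a deformation of $Y$ over $A'$. Then any pair consisting of a local $W$-algebra map $g\colon\Lambda\to A$ and an isomorphism of deformations $g^*\fY\cong Z_A$ lifts to such a pair over $A'$.

\begin{proof}[Proof of Proposition \ref{spread}]
\emph{Step 1: $\fX$ is a pullback of $\fY$.} Put $\cO_0:=k$, and $\cO_n:=\cO/p^n$ for $n\ge1$. Each element of $\cO_n$ differs from the image of an element of $W$ by a nilpotent, so $\cO_n$ is the filtered union of its small subalgebras. We construct compatible maps $g_n\colon\Lambda\to\cO_n$ with small image, and compatible isomorphisms $\alpha_n\colon g_n^*\fY\cong\fX\otimes\cO_n$, starting from the tautological pair for $n=0$.

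Suppose that $(g_n,\alpha_n)$ is given. By finite presentation, $\fX\otimes\cO_{n+1}$ descends to a deformation $Z$ over a small subalgebra $A'\subseteq\cO_{n+1}$. After enlarging $A'$, the pair $(g_n,\alpha_n)$ is defined over the image $A$ of $A'$ in $\cO_n$. Versality then provides $(g_{n+1},\alpha_{n+1})$. In the limit we obtain a continuous map $g\colon\Lambda\to\cO$ with $g^*\fY\cong\fX$.

\smallskip
\emph{Step 2: an affinoid base.} Let $p,x_1,\dots,x_r$ generate the maximal ideal of $\Lambda$. As the valuation of $C$ has rank one, there is an $a\ge1$ with $g(x_j)^a\in p\cO$ for all $j$. Thus $g$ extends to a map $s\colon B\to\cO$, where $B$ is the $p$-adic completion of
\[
\Lambda[z_1,\dots,z_r]/(x_1^a-pz_1,\dots,x_r^a-pz_r).
\]
The $x_j$ are nilpotent in $B/p$. Hence $B$ is topologically of finite type over $W$, and $\fY$ pulls back to a proper smooth $p$-adic formal $B$-scheme $\fY_B$. Extending scalars from $W$ to $\cO$ and taking generic fibres gives a proper smooth morphism $f\colon\mathcal X\to S$ of rigid spaces over $C$. Here $S$ is the affinoid with algebra $(B\widehat\otimes_W\cO)[\frac1p]$, and the fibre over $s\in S(C)$ is $\fX_C$.

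\smallskip
\emph{Step 3: choosing a point.} Let $\epsilon$ be the idempotent defining the connected component of $S$ which contains $s$. Lifting a $k$-basis of $\cO/p$ gives a topological basis $(c_\lambda)$ of the $W$-module $\cO$, so we may write $\epsilon=\sum_\lambda b_\lambda\otimes c_\lambda$ with $b_\lambda\to0$ in $B[\frac1p]$. Since $\epsilon(s)=1$, some $b_\lambda$ is not nilpotent. By the Nullstellensatz for the affinoid algebra $B[\frac1p]$, this $b_\lambda$ has non-zero image in a quotient field $K$ which is finite over $W[\frac1p]$. Then $\epsilon$ has non-zero image in
\[
K\otimes_{W[\frac1p]}C=\prod_{K\hookrightarrow C}C .
\]
So, for a suitable embedding $K\subseteq C$, the map $s_0\colon B\to\cO_K$ defines a point on the same connected component of $S$ as $s$. Put $\fX_0:=s_0^*\fY_B$. Its special fibre is $Y$, because $s_0(x_j)^a\in p\cO_K$ for all $j$.

\smallskip
\emph{Step 4: comparing the fibres.} By (F2) applied to $f$, the groups $H^j_\et(\fX_C,\Z/p^n)$ and $H^j_\et(\fX_{0,C},\Z/p^n)$ have the same order, for all $j$ and $n$. For either space, the modules $H^j:=H^j_\et(-,\Z_p)$ are finitely generated and vanish for large $j$ by (F1), and
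\[
\#H^j_\et(-,\Z/p^n)=\#(H^j/p^n)\cdot\#H^{j+1}[p^n].
\]
A finitely generated $\Z_p$-module $H$ is determined up to isomorphism by the orders of the groups $H/p^n$. Descending induction on $j$ therefore gives $H^j_\et(\fX_{0,C},\Z_p)\cong H^j_\et(\fX_C,\Z_p)$.
\end{proof}

\end{document}
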